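\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathrm A}
\newcommand{\Leb}{\mathrm L}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Coifman--Fefferman and Fefferman--Stein inequalities]
{$\mathbf A_1$-regularity and the inequalities\\ of Coifman--Fefferman and Fefferman--Stein}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach lattice, $\A_1$-regularity, Calder\'on--Zygmund operator, sharp maximal function}

\begin{abstract}
The Coifman--Fefferman inequality $\|Tf\|_X\le C\|Mf\|_X$ and the Fefferman--Stein inequality $\|f\|_X\le C\|f^\sharp\|_X$ are known to be equivalent in some classes of Banach lattices $X$ on $\R^n$. We determine their relationship in a general Banach lattice with the Fatou property. The first inequality for a single nondegenerate operator always implies the second. The converse fails already in an intersection of two weighted Lebesgue spaces, but it holds with a logarithmic loss, and this loss is optimal. We also show that the Coifman--Fefferman inequality may hold for all Calder\'on--Zygmund operators of convolution type and fail for another Calder\'on--Zygmund operator.
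\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Two classical inequalities reduce many estimates of harmonic analysis to estimates of maximal functions. The Coifman--Fefferman inequality \cite{CF}
\begin{equation}\label{CF}
\|Tf\|_X\le C\|Mf\|_X
\end{equation}
controls a singular integral $T$ by the Hardy--Littlewood maximal operator $M$. The Fefferman--Stein inequality \cite{FS}
\begin{equation}\label{FS}
\|f\|_X\le C\|f^\sharp\|_X
\end{equation}
controls a function by its mean oscillation. Both remain valid in many spaces $X$ in which $M$ is unbounded. They are proved by similar methods, and the conditions found for one have regularly turned out to serve for the other. A.~Lerner \cite{Lnote} showed that they are equivalent in Banach lattices satisfying an additional hypothesis. As far as we know, it has remained open whether they are equivalent in general.

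Our aim is to settle this problem. The notation is explained in Sections~\ref{prelim} and~\ref{czo}. Nondegenerate operators are introduced in Definition~\ref{nondeg}; each Riesz transform $R_j$ is an example. Inequality~\eqref{CF} is always understood for bounded functions with compact support, and \eqref{FS} for the class $S_0$ of locally integrable $f$ such that $|\{|f|>t\}|<\infty$ for all $t>0$. We assume that $(1+|x|)^{-n}\in X$, since otherwise both right-hand sides are infinite for every $f\ne0$.

\begin{theorem}\label{main}
Let $X$ be a Banach lattice of measurable functions on $\R^n$ that has the Fatou property and contains $(1+|x|)^{-n}$. Each of the following conditions implies the next one.
\begin{enumerate}
\item Inequality \eqref{CF} holds for every Calder\'on--Zygmund operator.
\item Inequality \eqref{CF} holds for some nondegenerate linear operator.
\item Inequality \eqref{FS} holds.
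\item Every Calder\'on--Zygmund operator $T$ satisfies
\[
\|Tf\|_X\le C\,\|Mf\|_X\,\log\left(e\,\frac{\|MMf\|_X}{\|Mf\|_X}\right)
\]
for all bounded $f\ne0$ with compact support.
\end{enumerate}
\end{theorem}

The first two implications cannot be reversed, and the third cannot be improved.

\begin{theorem}\label{examples}
Let $n\ge1$ and $1<r<q<\infty$. There are weights $v$, $w_1$, $w_2$ such that the lattices $X_l=\Leb_q(v)\cap\Leb_r(w_l)$, $l=1,2$, satisfy the assumptions of Theorem~\ref{main} and have the following properties.
\begin{enumerate}
\item[(a)] In $X_1$ inequality \eqref{FS} holds, and \eqref{CF} fails for each Riesz transform. Moreover, if Condition~4 holds in $X_1$ for some $R_j$ with a nondecreasing function $\Psi$ in place of the logarithm, then $\Psi(t)\ge c\log t$ for some $c>0$ and all large $t$.
\item[(b)] In $X_2$ inequality \eqref{CF} holds for every Calder\'on--Zygmund operator of convolution type and for its maximal truncation, and it fails for some other Calder\'on--Zygmund operator.
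\end{enumerate}
\end{theorem}

These lattices are $r$-convex and $q$-concave, and $r$ may be arbitrarily close to $q$.

Implication $1\Rightarrow2$ is obvious. The proof of $2\Rightarrow3$ follows the idea by which D.~Rutsky \cite{R} deduced, under convexity assumptions, the boundedness of $M$ in $X$ and $X'$ from that of a single nondegenerate operator in $X$. The Grothendieck theorem turns the given estimate into a square function estimate, nondegeneracy removes the operator from it, and the result is then improved to $\A_1$-regularity of a dual lattice. We read \eqref{CF} as boundedness of $T$ from the lattice $MX=\{f\mid Mf\in X\}$ to $X$. Since these lattices are different, $T$ cannot be iterated, and the interpolation and fixed point arguments of \cite{R} are not available. A pointwise inequality for the local maximal operator takes their place. Part~(b) of Theorem~\ref{examples} shows that the full conclusion of \cite{R}, namely that one operator decides the matter for all of them, does not carry over to \eqref{CF}.

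We now recall some earlier work. For $X=\Leb_p(w)$, $1<p<\infty$, Muckenhoupt \cite{Mu} and Sawyer \cite{Sa} showed that a condition called $C_p$ is necessary for \eqref{CF} to hold for the Riesz transforms, and that $C_{p+\varepsilon}$ is sufficient. Yabuta \cite{Y} proved the same for \eqref{FS}. Lerner \cite{Lweak} found a single condition that characterizes the weak type versions of both inequalities. Very recently Lerner and Ombrosi \cite{LO} proved Muckenhoupt's conjecture: $C_p$ characterizes both \eqref{CF} for the Hilbert transform and \eqref{FS}. In particular, part~(a) of Theorem~\ref{examples} has no counterpart with $r=q$ on the line. For general lattices, \eqref{FS} was characterized in \cite{Lrem} and \cite{Lnote}. The use of $MX$ in this problem, and the equivalence of \eqref{FS} to $\A_1$-regularity of $(MX)'$, are due to Lerner \cite{Lnote}. Extensions of the theorem of \cite{R} itself can be found in \cite{R2} and \cite{N}.

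Section~\ref{prelim} fixes the notation. In Section~\ref{czo} we derive Condition~4 from $\A_1$-regularity of $(MX)'$. Section~\ref{crit} gives a criterion for this regularity, which we apply in Section~\ref{nec} to finish the proof of Theorem~\ref{main}. The lattices of Theorem~\ref{examples} are constructed in Section~\ref{constr} and examined in Section~\ref{fail}.

\section{Preliminaries}\label{prelim}

Cubes have sides parallel to the axes. We write $\ell(Q)$ for the side length of a cube $Q$, $tQ$ for its concentric dilate, and $\av fQ$ for the average of $f$ over $Q$. We set
\[
Mf(x)=\sup_{Q\ni x}\av{|f|}Q,\qquad f^\sharp(x)=\sup_{Q\ni x}\av{|f-\av fQ|}Q .
\]
A weight is a nonnegative locally integrable function, and $\|f\|_{\Leb_p(w)}^p=\int|f|^pw$. The space of bounded functions with compact support is denoted by $\Leb_\infty^c$. Positive constants $C$ and $c$ may change from line to line.

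For Banach lattices see \cite{LT}. We put $\|f\|_X=\infty$ if $f\notin X$. The Fatou property means that $0\le f_j\uparrow f$ implies $\|f_j\|_X\uparrow\|f\|_X$. The order dual $X'$, normed by $\|g\|_{X'}=\sup_{\|f\|_X\le1}\int|fg|$, always has this property, and $X'$ is norming for $X$ if $X$ has it. We call $X$ \emph{admissible} if it satisfies the assumptions of Theorem~\ref{main}. In that case the norm
\[
\|f\|_{MX}=\|Mf\|_X
\]
defines a Banach lattice $MX$ that has the Fatou property and contains $\Leb_\infty^c$. Since $|f|\le Mf$, we have $\|f\|_X\le\|f\|_{MX}$ and $\|g\|_{(MX)'}\le\|g\|_{X'}$.

As in \cite{R}, a lattice $Z$ is called \emph{$\A_1$-regular} if every $g\in Z$ has a majorant $w\ge|g|$ with $\|w\|_Z\le C\|g\|_Z$ and $Mw\le Cw$, where $C$ does not depend on $g$. By the Rubio de Francia construction, this is equivalent to the boundedness of $M$ in $Z$.

We need two known results. The first is Krivine's form of the Grothendieck theorem.

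\begin{theorem}[{\cite[Theorem~1.f.14]{LT}}]\label{krivine}
If $R:Y\to X$ is a bounded linear operator between Banach lattices, then for every finite family $f_j\in Y$
\[
\Big\|\Big(\sum_j|Rf_j|^2\Big)^{1/2}\Big\|_X\le K_G\|R\|\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_Y,
\]
where $K_G$ is an absolute constant.
\end{theorem}

The second concerns the local sharp maximal function
\[
M^\sharp_\lambda f(x)=\sup_{Q\ni x}\inf_{a\in\R}((f-a)\chi_Q)^*(\lambda|Q|),
\]
where the asterisk denotes the nonincreasing rearrangement.

\begin{theorem}[{\cite[Theorem~1]{L04}, \cite{JT}}]\label{sharp}
There are $\lambda\in(0,1)$ and $C$ depending only on $n$ such that
\[
\int|fg|\le C\int M^\sharp_\lambda f\cdot Mg\qquad\text{and}\qquad MM^\sharp_\lambda f\le Cf^\sharp
\]
for all real $f\in S_0$ and all locally integrable $g$.
\end{theorem}

\section{Calder\'on--Zygmund operators}\label{czo}

A \emph{Calder\'on--Zygmund operator} is a bounded linear operator $T$ in $\Leb_2(\R^n)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ off the support of $f\in\Leb_\infty^c$. Here $|K(x,y)|\le C|x-y|^{-n}$ and, for some $\gamma>0$,
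\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le C\frac{|x-x'|^\gamma}{|x-y|^{n+\gamma}}
\]
whenever $|x-y|>2|x-x'|$. Its maximal truncation is
\[
T_\natural f(x)=\sup_{\varepsilon>0}\Big|\int_{|x-y|>\varepsilon}K(x,y)f(y)\,dy\Big| .
\]
The following facts are standard; see \cite{St} and \cite{CF}. The operator $T_\natural$ is bounded in $\Leb_2$ and has weak type $(1,1)$, and $|Tf|\le T_\natural f+C|f|$. Both $T$ and $T_\natural$ satisfy \eqref{CF} in $\Leb_q(v)$ for every $v\in\A_\infty$. Finally, the kernel estimates show that for a cube $Q$ and $x,z\in\frac23Q$
\begin{align}
|T(f\chi_{\R^n\setminus Q})(x)-T(f\chi_{\R^n\setminus Q})(z)|&\le CMf(z),\label{far1}\\
T_\natural(f\chi_{\R^n\setminus Q})(x)&\le T_\natural f(z)+CMf(z).\label{far2}
\end{align}

A family $\mathcal S$ of cubes is \emph{sparse} if there are pairwise disjoint sets $E(Q)\subset Q$, $Q\in\mathcal S$, with $|E(Q)|\ge c|Q|$. In this paper $c$ depends only on $n$. If such a family lies in a dyadic grid and $P$ is a cube of that grid, the John--Nirenberg argument gives
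\begin{equation}\label{JN}
\Big|\Big\{\sum_{Q\in\mathcal S,\ Q\subset P}\chi_Q>t\Big\}\Big|\le Ce^{-ct}|P|,\qquad t\ge0 .
\end{equation}

\begin{theorem}[{\cite{La}, \cite{HRT}}]\label{sparse}
For a Calder\'on--Zygmund operator $T$ and $f\in\Leb_\infty^c$ there are $3^n$ sparse families $\mathcal S_\alpha$, each lying in a dyadic grid, such that
\[
|Tf|+T_\natural f\le C_T\sum_\alpha\sum_{Q\in\mathcal S_\alpha}\av{|f|}Q\chi_Q\quad\text{a.e.}
\]
\end{theorem}

\begin{proposition}\label{logest}
If $X$ is admissible and $(MX)'$ is $\A_1$-regular, then Condition~4 of Theorem~\ref{main} holds, and it also holds with $T_\natural$ in place of~$T$.
\end{proposition}

Indeed, by Theorem~\ref{sparse} it is enough to estimate $F=\sum_{Q\in\mathcal S}\av{|f|}Q\chi_Q$ for one dyadic sparse family $\mathcal S$. Let $N_k$ be the sum of $\chi_Q$ over the cubes $Q\in\mathcal S$ with $2^k<\av{|f|}Q\le2^{k+1}$. It vanishes outside $\{Mf>2^k\}$, so for every $t>0$
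\[
F\le4t\,Mf+\sum_k2^{k+1}(N_k-t)_+ .
\]
Let $\|g\|_{X'}\le1$, and let $w$ be an $\A_1$-majorant of $g$ in $(MX)'$. Then $w(E)\le C(|E|/|P|)^\delta w(P)$ for all subsets $E$ of any cube $P$, with $C$ and $\delta>0$ independent of $g$. Applying \eqref{JN} in the maximal cubes that occur in $N_k$, we get
\[
\int(N_k-t)_+\,w=\int_t^\infty w(\{N_k>s\})\,ds\le Ce^{-ct}w(\{Mf>2^k\}).
\]
Therefore
\[
\int F|g|\le4t\|Mf\|_X+Ce^{-ct}\int Mf\cdot w\le4t\|Mf\|_X+Ce^{-ct}\|MMf\|_X .
\]
It remains to take $t=c^{-1}\log(e\|MMf\|_X/\|Mf\|_X)$; if $\|MMf\|_X=\infty$ there is nothing to prove.

\section{A criterion for $\A_1$-regularity}\label{crit}

For a measurable set $E$ and $0<\eta<1$ let $E^\eta=\{M\chi_E>\eta\}$. This set is open and contains almost every point of $E$. The \emph{local maximal function} $m_\eta g$ is determined by
\[
\{m_\eta g>\lambda\}=\{|g|>\lambda\}^\eta,\qquad\lambda>0 .
\]
Thus $|g|\le m_\eta g$ a.e., and $m_\eta g$ grows as $\eta$ decreases.

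\begin{theorem}\label{criterion}
For an admissible lattice $X$ the following are equivalent.
\begin{enumerate}
\item[(i)] Inequality \eqref{FS} holds.
\item[(ii)] There are $\varepsilon,\eta\in(0,1)$ such that $\|g\|_X\le\varepsilon\|Mm_\eta g\|_X$ for all measurable $g$.
\item[(iii)] $(MX)'$ is $\A_1$-regular.
\item[(iv)] $\|Mf\|_X\le C\|f^\sharp\|_X$ for all $f\in S_0$.
\end{enumerate}
\end{theorem}

The equivalence of (i), (iii) and (iv) goes back to \cite{Lrem} and \cite{Lnote}. When $M$ is bounded in $X$, a criterion in terms of the growth of $\|m_\eta g\|_X$ was given in \cite{Lmax}. What matters for us is that (ii) is sufficient although it compares two different norms. We prove the whole cycle, beginning with two pointwise inequalities. The first of them is well known; cf.\ \cite{LP}.

\begin{lemma}\label{local}
For all $\xi,\eta\in(0,1)$ and all measurable $g$,
\begin{equation}\label{comp}
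m_\xi m_\eta g\le m_{9^{-n}\xi\eta}\,g
\end{equation}
and
\begin{equation}\label{absorb}
Mg\le m_\eta g+2^n\eta\,Mm_\eta g .
\end{equation}
\end{lemma}

Inequality \eqref{comp} amounts to the inclusion $(E^\eta)^\xi\subset E^\zeta$ with $\zeta=9^{-n}\xi\eta$. Let $x\notin E^\zeta$ and $Q\ni x$. If a cube $Q'$ meets $Q$ and is not contained in $3Q$, then $x\in3Q'$, so $\av{\chi_E}{Q'}\le3^n\zeta\le\eta$. Hence $Q\cap E^\eta\subset(E\cap3Q)^\eta$. The weak type inequality for $M$ gives
\[
|Q\cap E^\eta|\le3^n\eta^{-1}|E\cap3Q|\le\xi|Q|,
\]
so $x\notin(E^\eta)^\xi$.

To prove \eqref{absorb}, let $Q\ni x$, $\lambda>m_\eta g(x)$ and $E=\{|g|>\lambda\}$. Then $\av{\chi_E}Q\le\eta$. The Calder\'on--Zygmund decomposition covers almost all of $E\cap Q$ by disjoint cubes $Q_j\subset Q$ with $\eta<\av{\chi_E}{Q_j}\le2^n\eta$. These cubes lie in $E^\eta$, so
\[
|Q\cap\{|g|>\lambda\}|\le2^n\eta\,|Q\cap\{m_\eta g>\lambda\}| .
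\]
For $\lambda\le m_\eta g(x)$ we bound the left-hand side by $|Q|$. Integration in $\lambda$ yields \eqref{absorb}, and the lemma follows.

We turn to Theorem~\ref{criterion}. Call a function \emph{elementary} if it is a finite sum $g=\sum_k2^k\chi_{E_k}$ over distinct integers $k$, where the $E_k$ are disjoint bounded sets of positive measure. Since $m_\eta g\ge2^k$ on $E_k^\eta$, such a function satisfies
\begin{equation}\label{elem}
\sum_k2^k\chi_{E_k^\eta}\le2m_\eta g .
\end{equation}
For every measurable $g$ there is an increasing sequence of elementary functions $g_j\le|g|$ with $|g|\le2\sup_jg_j$ a.e. By the Fatou property, to obtain (ii) it is enough to verify it for elementary functions with some $\varepsilon<1/2$.

\smallskip
(i)${}\Rightarrow{}$(ii). Let $g$ be elementary. We use the test functions $u_k=\log^+(\eta^{-1}M\chi_{E_k})$, which are customary in the theory of $C_p$ weights. The function $u_k$ vanishes outside $E_k^\eta$ and equals $\log(1/\eta)$ a.e.\ on $E_k$. By the Coifman--Rochberg theorem \cite{CR}, its $\mathrm{BMO}$ norm is bounded by a constant depending only on $n$. We claim that for every cube $Q$
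\[
\int_Q|u_k-\av{u_k}Q|\le C|Q\cap E_k^\eta| .
\]
This is clear if $|Q\cap E_k^\eta|>2^{-n-1}|Q|$. Otherwise, cover almost all of $Q\cap E_k^\eta$ by disjoint cubes $Q_j\subset Q$ in which $E_k^\eta$ has density between $2^{-n-1}$ and $1/2$. As $u_k$ vanishes on half of $Q_j$, we have $\av{u_k}{Q_j}\le C$. Hence $\int_Qu_k\le C\sum_j|Q_j|\le C|Q\cap E_k^\eta|$, which proves the claim.

By the claim and \eqref{elem}, the function $u=\sum_k2^ku_k\in S_0$ satisfies $u^\sharp\le CMm_\eta g$. So \eqref{FS} gives $\log(1/\eta)\|g\|_X\le C\|Mm_\eta g\|_X$, and we take $\eta$ small.

\smallskip
(ii)${}\Rightarrow{}$(iii). Put $Y=MX$. Choose $\xi$ so that $\varepsilon_1=\varepsilon+2^n\xi<1$, and let $\zeta=9^{-n}\xi\eta$. We use \eqref{absorb}, then (ii) for the function $m_\xi g$, and then \eqref{comp}:
\[
\|g\|_Y\le\|m_\xi g\|_X+2^n\xi\|m_\xi g\|_Y\le\varepsilon_1\|m_\zeta g\|_Y .
\]
Now the same norm appears on both sides, and the inequality can be iterated. By \eqref{comp}, $\|g\|_Y\le\varepsilon_1^j\|m_{(9^{-n}\zeta)^j}g\|_Y$ for all $j\ge1$. Thus for some $\delta>0$
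\begin{equation}\label{power}
\|g\|_Y\le Cs^\delta\|m_sg\|_Y,\qquad0<s<1 .
\end{equation}

Let $\mathcal S$ be a dyadic sparse family, let $0\le f\in Y$, and set $\omega_Q=|Q|^{-1}\int_{E(Q)}f$. We show that
\begin{equation}\label{adj}
\Big\|\sum_{Q\in\mathcal S}\omega_Q\chi_Q\Big\|_Y\le C\|f\|_Y .
\end{equation}
We may assume that $\mathcal S$ is finite. Put $H=\max_{Q\in\mathcal S}\omega_Q\chi_{3Q}$. First we check that $MH\le CMf$. Let $P$ be a cube containing $x$, and consider the cubes $Q\in\mathcal S$ such that $3Q$ meets $P$. If $\ell(Q)\ge\ell(P)$, then $x\in5Q$ and $\omega_Q\le5^nMf(x)$. The remaining cubes lie in $5P$, and the sum of $\omega_Q|3Q|$ over them is at most $3^n\int_{5P}f$. Thus $\av HP\le CMf(x)$, and so $\|H\|_Y\le C\|f\|_Y$.

For $t=0,1,\dots$ let $h_t(x)$ be the $(t+1)$-th largest of the numbers $\omega_Q\chi_Q(x)$, $Q\in\mathcal S$, or zero if there is no such number. Then $\sum_Q\omega_Q\chi_Q=\sum_th_t$ and $h_t\le H$. The set $\{h_t>\lambda\}$ consists of the points that lie in more than $t$ cubes of $\mathcal S_\lambda=\{Q\in\mathcal S\mid\omega_Q>\lambda\}$. By \eqref{JN}, its density in each maximal cube of $\mathcal S_\lambda$ is at most $Ce^{-ct}$.

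Suppose that $H(x)\le\lambda$ and $P\ni x$. For $Q\in\mathcal S_\lambda$ we have $x\notin3Q$, so $Q\subset3P$ whenever $Q$ meets $P$. Hence the density of $\{h_t>\lambda\}$ in $P$ is at most $s_t=3^nCe^{-ct}$. This means that $m_{s_t}h_t\le H$ as soon as $s_t<1$. By \eqref{power}, $\|h_t\|_Y\le Ce^{-c\delta t}\|H\|_Y$ for all $t$, and summation gives \eqref{adj}.

Finally, let $0\le g\in Y'\cap\Leb_\infty^c$. The usual Calder\'on--Zygmund linearization bounds $Mg$ by a constant times the sum of $3^n$ functions of the form $\sum_{Q\in\mathcal S}\av gQ\chi_{E(Q)}$ with dyadic sparse $\mathcal S$. For each of them \eqref{adj} yields
\[
\int f\sum_Q\av gQ\chi_{E(Q)}=\int g\sum_Q\omega_Q\chi_Q\le C\|g\|_{Y'}\|f\|_Y .
\]
Thus $\|Mg\|_{Y'}\le C\|g\|_{Y'}$. The Fatou property extends this to all $g\in Y'$.

\smallskip
(iii)${}\Rightarrow{}$(iv)${}\Rightarrow{}$(i). For real $f\in S_0$ and $g\in Y'$, Theorem~\ref{sharp} gives
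\[
\int|fg|\le C\|M^\sharp_\lambda f\|_Y\|Mg\|_{Y'}\le C\|f^\sharp\|_X\|g\|_{Y'} .
\]
Since $Y'$ is norming for $Y$, this is (iv). Complex functions are split into real and imaginary parts. The last implication is obvious, and Theorem~\ref{criterion} is proved.

\section{Necessity of the Fefferman--Stein inequality}\label{nec}

\begin{definition}\label{nondeg}
A linear operator $R$ from $\Leb_\infty^c$ to measurable functions is called nondegenerate if there is $\kappa\ge1$ with the following property. For every cube $Q$ there is a cube $Q^*\subset\kappa Q$ of the same size such that
\[
|R\chi_F|\ge\kappa^{-1}|F|/|Q|\quad\text{a.e.\ on }Q
\]
for all measurable $F\subset Q^*$.
\end{definition}

This is a one-sided variant of the condition used in \cite{St} and \cite{R}. A Calder\'on--Zygmund operator satisfies it if for all $x$ and $s>0$ there is $y$ with $|x-y|\ge s$ and $|K(x,y)|\ge cs^{-n}$ (cf.\ \cite{H}). To see this, let $x$ be the center of $Q$, take $s=L\ell(Q)$ with a large constant $L$, and center $Q^*$ at $y$. The size estimate gives $|x-y|\le Cs$, and on $Q\times Q^*$ the kernel differs from $K(x,y)$ by at most $CL^{-\gamma}s^{-n}\le\frac c2s^{-n}$. In particular, every Riesz transform is nondegenerate.

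\begin{lemma}\label{layers}
Let $R$ be nondegenerate. For every positive integer $N$ there is $\eta\in(0,1)$ such that every bounded set $E$ of positive measure admits a sequence of bounded sets $F_j$ with
\[
\sum_j\chi_{F_j}\le C\chi_{E^\eta},\qquad\sum_j|R\chi_{F_j}|^2\ge cN\chi_E\quad\text{a.e.}
\]
The constants $C$ and $c$ depend only on $n$ and $\kappa$.
\end{lemma}

Indeed, a bounded open set $U$ has a Whitney decomposition into cubes $Q$ such that $\sum_Q\chi_{\kappa Q}\le C\chi_U$ and $\kappa_1Q\not\subset U$, where $C$ and $\kappa_1\ge\kappa$ depend only on $n$ and $\kappa$. Put $\zeta=(2\kappa_1^n)^{-1}$, $U_0=E$ and $U_t=U_{t-1}^\zeta$ for $1\le t\le N$. These sets increase up to null sets. By \eqref{comp} they lie in $E^\eta$ for $\eta=(9^{-n}\zeta)^N$.

For a Whitney cube $Q$ of $U_t$ let $F_{t,Q}=Q^*\setminus U_{t-1}$. The cube $\kappa_1Q$ contains a point outside $U_t$, so $|U_{t-1}\cap\kappa_1Q|\le\zeta|\kappa_1Q|=|Q|/2$. Hence $|F_{t,Q}|\ge|Q|/2$, and $|R\chi_{F_{t,Q}}|\ge(2\kappa)^{-1}$ on $Q$. For each $t$ we therefore have
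\[
\sum_Q\chi_{F_{t,Q}}\le C\chi_{U_t\setminus U_{t-1}},\qquad\sum_Q|R\chi_{F_{t,Q}}|^2\ge(2\kappa)^{-2}\chi_E .
\]
Summation over $t$ proves the lemma.

\begin{theorem}\label{necessity}
If $X$ is admissible and some nondegenerate operator $R$ satisfies \eqref{CF}, then all the conditions of Theorem~\ref{criterion} hold.
\end{theorem}

By assumption, $R$ extends to a bounded operator from the closure of $\Leb_\infty^c$ in $MX$, which is a Banach lattice, to $X$. Let $g=\sum_k2^k\chi_{E_k}$ be elementary, and let $F_{k,j}$ be the sets given by Lemma~\ref{layers} for $E_k$. We apply Theorem~\ref{krivine} to finite subfamilies of the functions $2^k\chi_{F_{k,j}}$ and pass to the limit by the Fatou property. Together with \eqref{elem} this gives
\begin{multline*}
c\sqrt N\,\|g\|_X\le\Big\|\Big(\sum_{k,j}4^k|R\chi_{F_{k,j}}|^2\Big)^{1/2}\Big\|_X\\
\le C\Big\|\Big(\sum_k4^k\chi_{E_k^\eta}\Big)^{1/2}\Big\|_{MX}\le C\|Mm_\eta g\|_X .
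\end{multline*}
The constants do not depend on $N$ or $g$. For large $N$ we obtain (ii), which proves Theorem~\ref{necessity}.

Theorem~\ref{main} follows. Implication $2\Rightarrow3$ is contained in Theorem~\ref{necessity}, and $3\Rightarrow4$ is a consequence of Theorem~\ref{criterion} and Proposition~\ref{logest}.

\section{Construction of two lattices}\label{constr}

The test functions below live on sets of Cantor type with many generations. They resemble the weights by which Reguera and Thiele \cite{RT} disproved the Muckenhoupt--Wheeden conjecture. The second exponent lets us give a large weight to a small part of every generation without destroying \eqref{FS}.

Fix $1<r<q<\infty$. Define $\vartheta\in(0,1)$ by $r=\vartheta/2+(1-\vartheta)q$, and fix an integer $\beta\ge4(n+1)/\vartheta$. For integers $i\ge3$ put
\[
b=3^n,\qquad A_i=2^i,\qquad J_i=2^{\beta i},\qquad B_i=[0,1)^n+10\,i\,e_1 .
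\]
Constants will never depend on $i$.

The cube $B_i$ forms generation $0$. A cube $P\subset B_i$ of generation $k<J_i$ is divided into $A_i^n$ congruent half-open cubes, called its \emph{cells}. The middle thirds $P'$ of these cells are the \emph{children} of $P$ and belong to generation $k+1$. Thus the cells of $P$ are the cubes $3P'$. Let $\Omega_k$ be the union of the cubes of generation $k$ in all the $B_i$. Put $\rho=b^k$ on $\Omega_k\setminus\Omega_{k+1}$ and $\rho=1$ outside $\Omega_0$. Set
\[
\varphi_{i,k}=b^k\chi_{B_i\cap\Omega_k}\quad(0\le k\le J_i),\qquad f_i=\varphi_{i,J_i} .
\]
These functions have integral $1$. The average of $f_i$ over a cube $P\subset B_i$ of generation $k$ equals $b^k$, and so does its average over each cell of $P$.

We claim that
\begin{equation}\label{maxrho}
M(b^j\chi_{\Omega_j})\le b^3\rho\qquad\text{for all }j\ge0 .
\end{equation}
Let $\rho(x)=b^k$ and $Q\ni x$. Only $j\ge k+2$ needs attention. In that case $\Omega_j$ is covered by the cubes $P$ of generation $k+2$, and $b^j|P\cap\Omega_j|\le b^{k+2}|P|$. Since $3P\subset\Omega_{k+1}$, we have $x\notin3P$. So every such $P$ that meets $Q$ lies in $3Q$, and $b^j|Q\cap\Omega_j|\le b^{k+3}|Q|$, as claimed.

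Define a weight $v\le2$ and measures $\sigma_i$ of total mass at most $2$ by
\[
v=\rho^{-q}(1+\rho/J_i)\ \text{ on }B_i,\qquad v=1\ \text{ outside }\Omega_0,\qquad d\sigma_i=J_i^{-1}\rho\chi_{B_i}\,dx .
\]
Let us check that $v\in\A_\infty$. If $\min_Q\rho=b^k$ for a cube $Q$, then \eqref{maxrho} with $j=k+4$ shows that $\rho\le b^{k+3}$ on at least two thirds of $Q$. On that part $v\ge\frac12b^{-3q}\sup_Qv$. Indeed, either $Q$ lies in some $B_i$, where $v$ is a decreasing function of $\rho$, or $k=0$. Thus $\sup_Qv\le C\av vQ$, which implies the $\A_\infty$ condition.

The lattice $Z=\Leb_q(v)$ is admissible. From the definitions and the bound $v(B_i)\ge2/3$ we get
\begin{equation}\label{Zbounds}
\int(|g|/\rho)^q\,d\sigma_i\le\|g\|_Z^q,\qquad\int_{B_i}|g|\le C\|Mg\|_Z .
\end{equation}

To every cube $P\subset B_i$ of generation $k$, $1\le k<J_i$, we attach a small set $G_P$. This is done in two ways.
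\begin{enumerate}
\item[1.] $G_P=G_P^+\cup G_P^-$, where $G_P^\pm=p^\pm\pm(0,\ell(P)/A_i)^n$, and $p^+$, $p^-$ are the vertices of $P$ with the largest and the smallest coordinates. Here $G_P\subset2P\setminus P$, and $\rho=b^{k-1}$ on $G_P$. In this case we put $a_i=1$.
\item[2.] $G_P=(4A_i)^{-1}P$. The center of $P$ is a vertex of its cells, so the distance from $G_P$ to $\Omega_{k+1}$ exceeds $\ell(P)/(5A_i)$, and $\rho=b^k$ on $G_P$. In this case we put $a_i=i^{-(1+r)/2}$.
\end{enumerate}
In either case the sets $G_P$ are disjoint, and $\sigma_i(G_P)=cJ_i^{-1}A_i^{-n}b^k|P|$ with $c$ depending only on $n$ and the case. The numbers $b^k|P|$ add up to $1$ in each generation inside $B_i$. Let $\tau_i$ be the restriction of $\sigma_i$ to $\bigcup_PG_P$, normalized to a probability measure. Then
\begin{equation}\label{tau}
\tau_i(G_P)=\frac{b^k|P|}{J_i-1},\qquad\tau_i\le CA_i^n\sigma_i .
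\end{equation}
In case $l\in\{1,2\}$ we define $w_l$ and $X_l$ by
\[
w_l\,dx=\sum_ia_i\rho^{-r}\,d\tau_i,\qquad\|g\|_{X_l}=\|g\|_Z+\Big(\sum_ia_i\int(|g|/\rho)^r\,d\tau_i\Big)^{1/r} .
\]
By \eqref{tau}, $\int\rho^{-r}d\tau_i\le CA_i^n/J_i\le C2^{-i}$, so $w_l$ is integrable. Hence $\|g\|_{X_l}\le C(\|g\|_{\Leb_q}+\|g\|_{\Leb_\infty})$, and $X_l$ is admissible.

\begin{lemma}\label{norms}
For $l=1,2$ we have $c\le\|Mf_i\|_{X_l}\le C$ and $\|MMf_i\|_{X_l}\le CJ_i$.
\end{lemma}

The lower bound follows from \eqref{Zbounds}. Using \eqref{maxrho} on $3B_i$ and the equality $\int\varphi_{i,k}=1$ elsewhere, we see that
\[
M\varphi_{i,k}\le C(\rho\chi_{B_i}+M\chi_{B_i}) .
\]
Since $\int_{B_i}\rho^qv\le3$ and $a_i\le1$, the norm of $\rho\chi_{B_i}$ in $X_l$ is bounded. So are the norms of $M\chi_{B_i}$ and $MM\chi_{B_i}$. Thus $\|M\varphi_{i,k}\|_{X_l}\le C$ for all $k$. Finally, $\rho\chi_{B_i}\le\sum_k\varphi_{i,k}$, so $MMf_i\le C\sum_kM\varphi_{i,k}+CMM\chi_{B_i}$. This gives the last estimate.

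\begin{lemma}\label{holder}
If $H\ge0$ satisfies
\[
\int H^{1/2}\,d\tau_i\le C_0A_i^nJ_i^{-1/4}\quad\text{and}\quad\int H^q\,d\tau_i\le C_0A_i^n,
\]
then $\int H^r\,d\tau_i\le C_02^{-i}$.
\end{lemma}

Indeed, by the H\"older inequality the last integral is at most $C_0A_i^nJ_i^{-\vartheta/4}$, and $\beta\vartheta/4\ge n+1$.

\section{Failure of the converse implications}\label{fail}

\subsection*{The lattice $X_1$}
Let $\|Mg\|_Z=1$ and $H=|g|/\rho$. By \eqref{Zbounds} and \eqref{tau},
\[
\int H\,d\tau_i\le CA_i^nJ_i^{-1},\qquad\int H^q\,d\tau_i\le CA_i^n .
\]
By the Cauchy--Schwarz inequality, Lemma~\ref{holder} applies. Summing over $i$, we obtain $\|g\|_{X_1}\le C\|Mg\|_Z$ for all $g$. Since $v\in\A_\infty$, the lattice $Z$ satisfies condition (iv) of Theorem~\ref{criterion}; this is classical, and it also follows from Theorem~\ref{necessity}. Thus for $g\in S_0$
\[
\|g\|_{X_1}\le C\|Mg\|_Z\le C\|g^\sharp\|_Z\le C\|g^\sharp\|_{X_1},
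\]
which is \eqref{FS}.

Now consider the Riesz transform $R_j$, with kernel $c_n(x_j-y_j)|x-y|^{-n-1}$, $c_n>0$. Let $P\subset B_i$ be of generation $k$, $1\le k<J_i$, and let $s=\ell(P)/A_i$. For $x\in G_P^+$ the kernel is positive for all $y\in P$. The cubes
\[
D_m=p^+-(2^ms,2^{m+1}s]^n,\qquad0\le m<i,
\]
are disjoint, and each is a union of cells of $P$. So $\av{f_i}{D_m}=b^k$, while the kernel is at least $c/|D_m|$ for $y\in D_m$. Hence $R_j(f_i\chi_P)\ge c\,i\,b^k$ on $G_P^+$. In the same way $R_j(f_i\chi_P)\le-c\,i\,b^k$ on $G_P^-$.

The function $f_i$ vanishes on $3P\setminus P$. By \eqref{far1} for the cube $3P$ and by \eqref{maxrho}, the function $R_j(f_i\chi_{\R^n\setminus P})$ differs on $G_P$ from a real constant by at most $Cb^k$. Whatever the sign of this constant, $|R_jf_i|\ge(ci-C)b^k$ on one of the cubes $G_P^\pm$. For large $i$ we conclude that $|R_jf_i|/\rho\ge ci$ on a set of $\tau_i$-measure at least $1/2$. Therefore
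\[
\|R_jf_i\|_{X_1}\ge ci .
\]
By Lemma~\ref{norms}, inequality \eqref{CF} fails for $R_j$. Moreover, a function $\Psi$ as in Theorem~\ref{examples} must satisfy $\Psi(C2^{\beta i})\ge ci$ for all large $i$, so $\Psi(t)\ge c\log t$ for large $t$. This proves part~(a).

\subsection*{The lattice $X_2$}
We prove \eqref{CF} for every Calder\'on--Zygmund operator whose kernel satisfies
\begin{equation}\label{cancel}
\sup_x\ \sup_{0<\varepsilon<\varepsilon'}\Big|\int_{\varepsilon<|x-y|<\varepsilon'}K(x,y)\,dy\Big|<\infty .
\end{equation}
Operators of convolution type have this property. For them the integral does not depend on $x$, and it suffices to apply the $\Leb_2$ bound for $T_\natural$ to the indicator of a ball of radius $2\varepsilon'$.

\begin{proposition}\label{good}
If a Calder\'on--Zygmund operator $T$ satisfies \eqref{cancel}, then $\|T_\natural g\|_{X_2}+\|Tg\|_{X_2}\le C\|Mg\|_{X_2}$ for all $g\in\Leb_\infty^c$.
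\end{proposition}

It is enough to treat $T_\natural$ and a function $g\ge0$ with $\|Mg\|_Z=1$. Put $U=Mg+T_\natural g$. Then $\|U\|_Z\le C$, because $v\in\A_\infty$. Since $\sum_ia_i<\infty$, it remains to show that
\begin{equation}\label{goal}
\int(T_\natural g/\rho)^r\,d\tau_i\le C\int(Mg/\rho)^r\,d\tau_i+C .
\end{equation}
We fix $i$ and write $A=A_i$, $J=J_i$. The point is that, in most generations, $g$ divides its mass almost equally among the children of a cube. We first isolate the deviation from equal division and then show that it is small on average.

Let $P\subset B_i$ be of generation $k$, $1\le k<J$. With sums taken over the children $P'$ of $P$, write
\[
g=g\chi_{\R^n\setminus P}+\av gP\chi_P+\psi_P+\theta_P,
\]
where
\begin{align*}
\psi_P&=\sum_{P'}\Big[(g-\av g{P'})\chi_{P'}+\av gP(b\chi_{P'}-\chi_{3P'})\Big],\\
\theta_P&=g\chi_{P\setminus\Omega_{k+1}}+\sum_{P'}\big(\av g{P'}-b\av gP\big)\chi_{P'} .
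\end{align*}
Let $x\in G_P$. By \eqref{far2}, the first term contributes at most $C\inf_{\frac12P}U$ to $T_\natural g(x)$. By \eqref{cancel} and the size estimate, $T_\natural\chi_P(x)\le C$, so the second term contributes at most $CMg(x)$.

The third term also contributes at most $CMg(x)$. To see this, let $s=\ell(P)/A$. The function $\psi_P$ has mean zero on every cell, and
\[
\int_{3P'}|\psi_P|\le2\int_{3P'}(g+\av gP).
\]
It equals $-\av gP$ on the ball of radius $s/5$ about $x$. By \eqref{cancel}, at the cost of an error $C\av gP$ we may therefore consider only truncations at distances $\varepsilon\ge s/5$. For the cells within distance $20\sqrt n\,\varepsilon$ of $x$ we use the size estimate, which gives $CMg(x)$. On the other cells we use the mean zero property and the smoothness of $K$, which give
\[
C\int_{|x-y|>s}\frac{s^\gamma\,(g(y)+\av gP)}{|x-y|^{n+\gamma}}\,dy\le CMg(x).
\]

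Define $H=\rho^{-1}\min(T_\natural\theta_P,T_\natural g)$ on each $G_P$. We have shown that
\begin{equation}\label{three}
T_\natural g/\rho\le C\,Mg/\rho+Cb^{-k}\inf_{\frac12P}U+H\qquad\text{on }G_P .
\end{equation}
The sets $\frac12P\setminus\Omega_{k+1}$ are pairwise disjoint, and $\rho=b^k$ on them. Since $\frac12P$ is a union of cells, \eqref{tau} shows that $\tau_i(G_P)\le C\sigma_i(\frac12P\setminus\Omega_{k+1})$. By \eqref{Zbounds} and the H\"older inequality,
\begin{equation}\label{middle}
\sum_P\tau_i(G_P)\Big(b^{-k}\inf_{\frac12P}U\Big)^r\le C\int(U/\rho)^r\,d\sigma_i\le C .
\end{equation}
Also $\int H^q\,d\tau_i\le CA^n$ by \eqref{Zbounds} and \eqref{tau}. In view of \eqref{three}, \eqref{middle} and Lemma~\ref{holder}, inequality \eqref{goal} will follow from
\begin{equation}\label{small}
\int H^{1/2}\,d\tau_i\le CA^{n/2}J^{-1/4} .
\end{equation}

Regard $(B_i,f_i\,dx)$ as a probability space with expectation $\E$. A cube $P$ of generation $k$ has probability $b^k|P|$, and its children are equally likely. Let $\E_k$ be the conditional expectation with respect to generation $k$. Put $u_k=b^{-k}\av gP$ on each cube $P$ of that generation. Then $u_0\le C$ by \eqref{Zbounds}, and
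\[
u_k-\E_ku_{k+1}=\frac1{b^k|P|}\int_{P\setminus\Omega_{k+1}}g\ge0\qquad\text{on }P .
\]
Thus $(u_k)$ is a nonnegative supermartingale. Let $d_k=\E_k|u_{k+1}-u_k|$, and let $d_k(P)$ be its value on $P$. Each of the two parts of $\theta_P$ has $\Leb_1$ norm at most $b^k|P|\,d_k(P)$. The weak type of $T_\natural$ and the Kolmogorov inequality give
\[
\frac1{|G_P|}\int_{G_P}H^{1/2}\le C\left(\frac{\|\theta_P\|_{\Leb_1}}{b^k|G_P|}\right)^{1/2}\le CA^{n/2}d_k(P)^{1/2} .
\]
The density of $\tau_i$ is constant on $G_P$, so by \eqref{tau}
\begin{equation}\label{average}
\int H^{1/2}\,d\tau_i\le\frac{CA^{n/2}}{J-1}\sum_{k=1}^{J-1}\E\,d_k^{1/2} .
\end{equation}

Put $y_k=u_k^{1/2}$ and $\Delta_k=y_k-\E_ky_{k+1}$. By the Jensen inequality $\Delta_k\ge0$, so $\E y_k\le y_0$ and $\sum_k\E\Delta_k\le y_0$. Since $\E_ky_{k+1}^2\le y_k^2$, we have
\[
\E_k(y_{k+1}-y_k)^2\le2y_k\Delta_k,\qquad\E_k(y_{k+1}+y_k)^2\le4y_k^2 .
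\]
The Cauchy--Schwarz inequality gives $d_k^2\le8y_k^3\Delta_k$. By the H\"older inequality, $\E\,d_k^{1/2}\le2y_0^{3/4}(\E\Delta_k)^{1/4}$, and hence
\[
\frac1{J-1}\sum_{k=1}^{J-1}\E\,d_k^{1/2}\le2y_0\,(J-1)^{-1/4} .
\]
Together with \eqref{average} this proves \eqref{small}, and Proposition~\ref{good} follows.

It remains to find an operator for which \eqref{CF} fails in $X_2$. Let $\mathcal S$ consist of all cubes $Q=2^{-m}P$, where $i\ge3$, $1\le m\le i-2$, and $P\subset B_i$ is of generation $k$, $1\le k<J_i$. Both $Q$ and $\frac12Q$ are unions of cells of $P$. Hence the sets $E(Q)=(Q\setminus\frac12Q)\setminus\Omega_{k+1}$ have measure at least $|Q|/3$, and they are pairwise disjoint. Choose functions $\phi_Q$ with $\chi_{\frac12Q}\le\phi_Q\le\chi_Q$ and Lipschitz constant at most $C/\ell(Q)$, and put
\[
T_0g=\sum_{Q\in\mathcal S}\av{g\phi_Q}Q\,\phi_Q .
\]
This operator is bounded in $\Leb_2$, because
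\[
\int|T_0g|\,|h|\le3\sum_Q\av{|g|}Q\av{|h|}Q|E(Q)|\le3\int Mg\cdot Mh .
\]
Its kernel is $\sum_Q|Q|^{-1}\phi_Q(x)\phi_Q(y)$. The side lengths of any two cubes of $\mathcal S$ that contain a given point differ by a factor of at least $2$, and only cubes with $\ell(Q)\ge c|x-y|$ contribute at $(x,y)$. Summing geometric series, we get the kernel estimates with $\gamma=1$. So $T_0$ is a Calder\'on--Zygmund operator.

Each of the $i-2$ cubes $2^{-m}P$ contributes at least $2^{-n}b^k$ to $T_0f_i$ on $G_P$, and all other terms are nonnegative. Therefore
\[
\|T_0f_i\|_{X_2}\ge2^{-n}(i-2)\,a_i^{1/r}\ge c\,i^{(r-1)/(2r)}\to\infty,
\]
whereas $\|Mf_i\|_{X_2}\le C$ by Lemma~\ref{norms}. This proves part~(b), and with it Theorem~\ref{examples}.

\end{document}
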